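\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sep}{\operatorname{sep}}

\title{On max--min dispersion in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The max--min dispersion problem asks for $k$ points of a given finite set whose smallest pairwise distance is as large as possible. A greedy rule approximates the optimum within a factor $2$, and this is best possible in general metric spaces. To our knowledge, no smaller factor has been available for Euclidean inputs of unbounded dimension.

We give a deterministic polynomial-time algorithm which, on every Euclidean input, returns exactly $k$ points and achieves the factor $\sqrt3+\varepsilon$ for all but an arbitrarily small proportion of the values of $k$. For every $k$, it also finds $(1-\eta)k$ points within the factor $\sqrt3$. We show that both guarantees become NP-hard if $\sqrt3$ is replaced by a smaller constant, already in logarithmic dimension.

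We determine the corresponding threshold in every $\ell_p$, $1\leq p<\infty$. It equals the largest separation of three points in the unit ball, and it is below $2$ exactly when $p>1$. We do not decide whether the exceptional values of $k$ can be removed.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $n$ points in a metric space, and let $\sep(S)$ be the smallest distance between two distinct points of $S\subseteq X$. The max--min dispersion problem is to find a set attaining
\[
D_k=\max\{\sep(S):S\subseteq X,\ |S|=k\},\qquad 2\leq k\leq n .
\]
It arose in location theory, where facilities have to be kept apart. Under the name of remote-edge diversity it is also a standard way of selecting a varied subset of a data set [see \citet{IMMM}]. In this second use the points are usually feature vectors, so the metric is Euclidean but the dimension is large.

For general metrics the problem is well understood. Repeatedly adding the point farthest from those already chosen, as in \citet{Gonzalez}, gives separation at least $D_k/2$ [\citet{Tamir}, \citet{RRT}]. The second of these papers also shows that no smaller factor can be achieved in polynomial time unless $\mathrm P=\mathrm{NP}$. The hard instances have all their distances equal to $1$ or $2$, and they are far from Euclidean.

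Much less is known about geometric inputs. The exact problem is NP-hard in the plane [\citet{WangKuo}]. Approximation algorithms have been designed for variants in which the points are placed in polygons or disks [\citet{BaurFekete}, \citet{Cabello}], and we refer to \citet{ChenDumitrescu} for a recent account. In fixed dimension, the shifting technique of \citet{HochbaumMaass} finds $(1-\eta)k$ points with the full separation $D_k$ [see also \citet{Hunt}]. That technique is not polynomial when the dimension is part of the input, and in that case we know of no improvement on the greedy factor.

It is natural to ask how much Euclidean geometry helps when the dimension is unrestricted. We answer this question up to an arbitrarily small allowance on $k$, which can be granted in two ways. One may insist on exactly $k$ points and allow the improved guarantee to fail for a small proportion of the values of $k$. Alternatively, one may insist on every $k$ and allow a small proportion of the points to be missing. In both cases the input is arbitrary, and in both cases the threshold is $\sqrt3$. For the problem with no allowance at all, our results give the lower bound $\sqrt3$ but do not improve the upper bound $2$.

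Several of the ingredients have been used before. The constant comes from the fact that among three points of a Euclidean unit ball, two are within distance $\sqrt3$. \citet{NSS} combined this fact with edge covers to approximate the Euclidean $k$-supplier problem. Our algorithm is a local search with exchanges of bounded size, and the first half of its analysis is the counting argument familiar from matchings and set packing [\citet{HopcroftKarp}, \citet{HurkensSchrijver}]. Drawing a subdivided graph so that its edges become the short distances is the method of \citet{FederGreene} for planar clustering problems.

The additional observation behind our algorithmic result is that local search can lose points at one scale only if the packing number of $X$ grows by a much larger amount at a slightly smaller scale. Summed over the scales, these increments telescope. This is what gives exactly $k$ points for most $k$, with no dependence on the dimension or on the range of the distances. For the lower bound we use the extra dimensions to draw every edge with a bounded number of points, so that a constant gap in cardinality survives the reduction.

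\section{Results}

We first fix some notation. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. We write $N(r)$ for the largest size of an $r$-separated subset of $X$. The independence number of a graph $G$ is $\alpha(G)$.

Let $1<\tau\leq2$. We say that a metric space has the \emph{three-point property with constant $\tau$} if all points $x,y_1,y_2,y_3$ satisfy
\begin{equation}\label{eq:three}
\min_{i<j}d(y_i,y_j)\leq\tau\max_i d(x,y_i).
\end{equation}
Every metric space has this property with $\tau=2$. For $1\leq p<\infty$, put
\begin{equation}\label{eq:taup}
\tau_p=\max_{a\in\mathbb R^3\setminus\{0\}}
\left(\frac{|a_1-a_2|^p+|a_2-a_3|^p+|a_3-a_1|^p}{|a_1|^p+|a_2|^p+|a_3|^p}\right)^{1/p}.
\end{equation}

\begin{lemma}\label{lem:tau}
For every $d$, the space $\ell_p^d$ has the three-point property with constant $\tau_p$, and $\ell_p^3$ contains three unit vectors at pairwise distance $\tau_p$. Moreover $\tau_1=2$, $\tau_2=\sqrt3$, and $1<\tau_p<2$ for $1<p<\infty$.
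\end{lemma}

\begin{proof}
Applying \eqref{eq:taup} to each coordinate of the vectors $y_i-x$ and summing gives
\[
\sum_{i<j}\|y_i-y_j\|_p^p\leq\tau_p^p\sum_i\|y_i-x\|_p^p .
\]
Each sum has three terms, so \eqref{eq:three} follows. The three cyclic shifts of a normalized maximizer in \eqref{eq:taup} are unit vectors $u_1,u_2,u_3$ at pairwise distance $\tau_p$. In particular $\tau_p\leq2$.

Taking $a=(1,0,0)$ gives $\tau_p\geq2^{1/p}>1$, and so $\tau_1=2$. The identity $\sum_{i<j}(a_i-a_j)^2=3\sum_i a_i^2-(\sum_i a_i)^2$ gives $\tau_2=\sqrt3$. Finally, if $p>1$ and $\tau_p=2$, strict convexity would force $u_1=-u_2=u_3=-u_1$, which is impossible.
\end{proof}

We give the algorithm in Section \ref{sec:alg}, for an arbitrary metric with the three-point property. The matching lower bounds are in Section \ref{sec:hard}, and we draw the consequences of the two in Section \ref{sec:cons}.

\subsection{The algorithm}\label{sec:alg}

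Fix an integer $t\geq1$. An $r$-separated set $S\subseteq X$ is \emph{locally optimal} if there are no sets $A\subseteq S$ and $B\subseteq X\setminus S$ such that
\[
|A|\leq t,\qquad |B|=|A|+1,\qquad (S\setminus A)\cup B\ \text{ is $r$-separated}.
\]
The choice $A=\varnothing$ is allowed, so a locally optimal set is maximal.

For each distance $r>0$ that occurs in $X$, the algorithm starts from the empty set and makes such exchanges until it reaches a locally optimal set $S(r)$. Given $k$, it takes the largest of these $r$ for which $|S(r)|\geq k$, and returns any $k$ points of $S(r)$. We call this output $Y_k$. It is well defined, because $S(r)=X$ when $r$ is the smallest distance.

There are fewer than $n^2$ values of $r$ and at most $n$ exchanges for each. The algorithm therefore takes $n^{O(t)}$ steps, and it accesses the metric only by comparing distances.

For the analysis we extend the notation to every $r>0$. We set $S(r)=S(r')$, where $r'$ is the smallest distance in $X$ with $r'\geq r$. If there is no such distance, $S(r)$ is any single point. Then $S(r)$ is always a locally optimal $r$-separated set, and for $k\geq2$,
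\begin{equation}\label{eq:output}
|S(r)|\geq k\quad\Longrightarrow\quad\sep(Y_k)\geq r .
\end{equation}

\begin{theorem}\label{thm:alg}
Suppose that $X$ has the three-point property with constant $\tau\in(1,2]$.
\begin{enumerate}
\item[(a)] Let $\varepsilon>0$ and
\[
m=\left\lceil\frac{\log(\tau/(\tau-1))}{\log(1+\varepsilon)}\right\rceil .
\]
For every $K\leq n$, the inequality
\begin{equation}\label{eq:good}
\sep(Y_k)\geq\frac{D_k}{(1+\varepsilon)\tau}
\end{equation}
holds for all but at most $4mK/(t+1)$ of the integers $k\in[2,K]$.
\item[(b)] For every $k$, one of the computed sets $S(r)$ has at least $\frac{t+1}{t+2}\,k$ points and separation at least $D_k/\tau$.
\item[(c)] For every $k$, $\sep(Y_k)\geq D_k/2$.
\end{enumerate}
\end{theorem}

The algorithm does not need to know $\tau$ or $\varepsilon$. The bound in (a) holds for all $K$ simultaneously, so it is informative also when only values of $k$ much smaller than $n$ are of interest. Part (c) says that at the exceptional values the algorithm keeps the greedy guarantee.

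The proof rests on two bounds for the number of points that local search can lose.

\begin{lemma}\label{lem:loss}
Under the assumption of Theorem \ref{thm:alg}, for every $r>0$,
\begin{align}
N(\tau r)-|S(r)|&\leq\frac{N(\tau r)}{t+2},\label{eq:loss1}\\
N(\tau r)-|S(r)|&\leq\frac{N((\tau-1)r)-N(\tau r)}{t+1}.\label{eq:loss2}
\end{align}
\end{lemma}

\begin{proof}
Write $S=S(r)$, and let $O\subseteq X$ be a $\tau r$-separated set of size $N(\tau r)$. Form a bipartite graph on disjoint copies of $O$ and $S$, joining $o$ to $s$ when $d(o,s)<r$.

\smallskip\noindent
-- \textit{The components of the graph.}
Each $s\in S$ has at most two neighbors. Indeed, if it had three, then by \eqref{eq:three} two of them would be at distance less than $\tau r$.

Consider a connected component with $a$ vertices in $O$ and $b$ vertices in $S$. It has at least $a+b-1$ edges and at most $2b$ edges, so $a\leq b+1$. Call it \emph{deficient} if $a=b+1$. In that case each of its $S$-vertices has exactly two neighbors. If $q$ is the number of deficient components, then
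\begin{equation}\label{eq:q}
|O|-|S|\leq q .
\end{equation}
Both $O$ and $S$ are $r$-separated, so the two copies of a point of $O\cap S$ form a component by themselves. Such a point therefore belongs to no deficient component.

\smallskip\noindent
-- \textit{Deficient components are large.}
Let $A\subseteq S$ and $B\subseteq O$ be the two sides of a deficient component. The set $B$ is $r$-separated and disjoint from $S$. It has no neighbor in $S\setminus A$, so $(S\setminus A)\cup B$ is $r$-separated. Since $|B|=|A|+1$, local optimality forces $|A|\geq t+1$. Hence $|O|\geq(t+2)q$, and \eqref{eq:loss1} follows from \eqref{eq:q}.

\smallskip\noindent
-- \textit{A packing at a smaller scale.}
Let $S'$ be the set of $S$-vertices of all the deficient components. We have just seen that $S'\cap O=\varnothing$ and $|S'|\geq(t+1)q$. We claim that $O\cup S'$ is $(\tau-1)r$-separated.

Two points of $O$, two points of $S'$, and a nonadjacent pair $o\in O$, $s\in S'$ are all at distance at least $r$, and $r\geq(\tau-1)r$. If $s\in S'$ is adjacent to $o$, then it has a second neighbor $o'$, and
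\[
d(s,o)\geq d(o,o')-d(s,o')>\tau r-r .
\]
This proves the claim. Thus $N((\tau-1)r)\geq|O|+(t+1)q$, and \eqref{eq:loss2} follows from \eqref{eq:q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
For (b), take $r=D_k/\tau$. Then $N(\tau r)\geq k$, and \eqref{eq:loss1} gives $|S(r)|\geq\frac{t+1}{t+2}k$.

For (c), take $r=D_k/2$ and an optimal set of $k$ points. By maximality, each of these points is at distance less than $r$ from some point of $S(r)$. Two of them cannot use the same point of $S(r)$, since they are at least $2r$ apart. So $|S(r)|\geq k$, and \eqref{eq:output} applies.

We turn to (a). For $j\in\mathbb Z$, put
\[
r_j=(1+\varepsilon)^{-j},\qquad N_j=N(\tau r_j),\qquad L_j=|S(r_j)| .
\]
The sequence $N_j$ is nondecreasing. It equals $1$ for all sufficiently negative $j$ and $n$ for all sufficiently large $j$. By the choice of $m$ we have $\tau r_{j+m}\leq(\tau-1)r_j$. Lemma \ref{lem:loss} therefore gives
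\begin{equation}\label{eq:both}
N_j-L_j\leq\min\left\{\frac{N_j}{t+2},\ \frac{N_{j+m}-N_j}{t+1}\right\}.
\end{equation}

\smallskip\noindent
-- \textit{Locating the exceptional values.}
Suppose that \eqref{eq:good} fails for some $k\in[2,K]$, and let $j$ be the index with $N_{j-1}<k\leq N_j$. The first of these inequalities means that
\[
D_k<\tau r_{j-1}=(1+\varepsilon)\tau r_j .
\]
If $k\leq L_j$, then \eqref{eq:output} would give \eqref{eq:good}. Hence $L_j<k\leq N_j$. By \eqref{eq:both} we also have $L_j\geq N_j/2$, so $N_j<2K$. The number of exceptional values in $[2,K]$ is consequently at most
\begin{equation}\label{eq:count}
\sum_{j:\,N_j<2K}\max(N_j-L_j,0).
\end{equation}

\smallskip\noindent
-- \textit{Summing over the scales.}
Let $Q_j=\min(N_j,4K)$. We claim that whenever $N_j<2K$,
\[
N_j-L_j\leq\frac{Q_{j+m}-Q_j}{t+1}.
\]
If $N_{j+m}\leq4K$, this is the second bound in \eqref{eq:both}. Otherwise $Q_{j+m}-Q_j=4K-N_j>N_j$, and the claim follows from the first bound in \eqref{eq:both}.

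The sequence $Q_j$ is nondecreasing and takes values in $[1,4K]$. So \eqref{eq:count} is at most
\[
\frac1{t+1}\sum_{j\in\mathbb Z}(Q_{j+m}-Q_j)
=\frac m{t+1}\sum_{j\in\mathbb Z}(Q_{j+1}-Q_j)\leq\frac{4mK}{t+1}.\qedhere
\]
\end{proof}

\subsection{Lower bounds}\label{sec:hard}

We use the hardness of approximating independent sets in graphs of maximum degree $3$, in the following gap form [\citet{BermanFujito}, \citet{Chlebik}].

\begin{quote}
There is $\delta>0$ such that, given a graph $H_0$ of maximum degree $3$ on $h$ vertices and an integer $k_0\leq h$, it is NP-hard to distinguish $\alpha(H_0)\geq k_0$ from $\alpha(H_0)<k_0-\delta h$.
\end{quote}

We also use the observation of \citet{Poljak} that inserting two new vertices into an edge increases the independence number by exactly one.

Both reductions begin in the same way. Insert two vertices into every edge of $H_0$, and call the resulting graph $H$. It has a proper edge coloring with colors $1,2,3$, which is found as follows. Give distinct colors to the edges at each original vertex. Each remaining edge meets exactly two edges, both already colored, and receives a color different from theirs. We fix this coloring. We write $V$ for the vertex set of $H$, and $(e_v)_{v\in V}$ for the standard basis of $\mathbb R^V$.

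\subsubsection{The Euclidean case}

\begin{theorem}\label{thm:euclid}
There is an absolute constant $\eta>0$ such that, given a finite set $X\subset\mathbb Z^d$ with the Euclidean metric and an integer $k$, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item[(i)] $X$ contains $k$ points at pairwise distance at least $\sqrt6$;
\item[(ii)] every subset of $X$ with at least $(1-\eta)k$ points contains two points at distance at most $\sqrt2$.
\end{enumerate}
For every $\varepsilon>0$, the same holds with $\sqrt6-\varepsilon$ and $\sqrt2+\varepsilon$ in place of $\sqrt6$ and $\sqrt2$, for rational point sets in dimension $O_\varepsilon(\log|X|)$.
\end{theorem}

The points will have two components. The first lies in $\mathbb R^3$ and keeps edges of different colors apart. The second lies in $\mathbb R^V$ and keeps apart edges that have no common endpoint.

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
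Let $a_1,a_2,a_3$ be the standard basis of $\mathbb R^3$, with indices taken modulo $3$, and put
\[
u_i=a_i-a_{i+1},\qquad z_i=a_i-2a_{i+1}.
\]
For each vertex $v$ of $H$, and each ordered pair $(v,w)$ forming an edge of color $i$, define the following points of $\mathbb R^3\times\mathbb R^V$:
\[
A_v=(0,\,2e_v),\qquad B_{vw}=(u_i,\,2e_v),\qquad C_{vw}=(z_i,\,2e_v+e_w).
\]
Let $X$ be the set of these points. Let $G$ be the graph on $X$ in which each edge $vw$ of $H$ is replaced by the path
\[
A_v,\ B_{vw},\ C_{vw},\ C_{wv},\ B_{wv},\ A_w .
\]

\smallskip\noindent
-- \textit{The distances.}
Consecutive points of such a path are at squared distance $2$, because
\[
\|u_i\|_2^2=2,\qquad \|z_i-u_i\|_2^2+\|e_w\|_2^2=2,\qquad \|e_v-e_w\|_2^2=2 .
\]
We claim that every other pair is at squared distance at least $6$.

First consider interior points of two paths of different colors $i\neq j$. Their first components are already far enough apart, since
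\[
\|u_i-u_j\|_2^2=6,\qquad \|z_i-u_j\|_2^2\in\{9,11\},\qquad \|z_i-z_j\|_2^2=14 .
\]
Next, if the second components of two points have disjoint supports, their squared distance is at least $8$. This covers two points $A_v$ and $A_w$. It also covers a point $A_v$ and an interior point of a path that does not end at $A_v$. Because the coloring is proper, it covers interior points of two different paths of the same color as well.

There remain the nonconsecutive pairs on a single path. Up to exchanging $v$ and $w$, those whose second components have overlapping supports are
\[
\|A_v-C_{vw}\|_2^2=5+1,\qquad \|B_{vw}-C_{wv}\|_2^2=1+5,\qquad \|A_v-C_{wv}\|_2^2=5+5 .
\]
This proves the claim.

\smallskip\noindent
-- \textit{The gap.}
Let $E\leq3h/2$ be the number of edges of $H_0$. The graph $G$ is obtained by inserting $14$ vertices into each of them, so $\alpha(G)=\alpha(H_0)+7E$. Put $k=k_0+7E$ and $\eta=\delta/12$, and note that $k\leq12h$.

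If $\alpha(H_0)\geq k_0$, then $G$ has an independent set of size $k$, which gives (i). If $\alpha(H_0)<k_0-\delta h$, then
\[
\alpha(G)<k-\delta h\leq(1-\eta)k,
\]
which gives (ii).

\smallskip\noindent
-- \textit{Logarithmic dimension.}
Fix $\theta>0$. The small-bias sets of \citet{NaorNaor} provide, in deterministic polynomial time, unit vectors $\xi_v\in\{\pm q^{-1/2}\}^q$, $v\in V$, such that $q=O_\theta(\log|V|)$ and $|\langle\xi_v,\xi_w\rangle|\leq\theta$ for $v\neq w$. Replace each $e_v$ by $\xi_v$.

The second components of two points differ by a vector $\sum_v b_ve_v$ with $\sum_v|b_v|\leq6$. Each squared distance therefore changes by
\[
\Bigl|\sum_{v\neq w}b_vb_w\langle\xi_v,\xi_w\rangle\Bigr|\leq36\,\theta .
\]
It remains to choose $\theta$ small in terms of $\varepsilon$, and to replace $q^{-1/2}$ by a rational number with sufficiently small relative error.
\end{proof}

\subsubsection{The case of $\ell_p$ norms}

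For a general $p$ we replace the path with five edges by an arch that turns slowly.

\begin{theorem}\label{thm:lp}
Let $1\leq p<\infty$ and $1\leq c<\tau_p$. There is $\eta>0$ such that, given a finite set $X\subset\mathbb Q^d$ with the $\ell_p$ metric and an integer $k$, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item[(i)] $X$ contains $k$ points at pairwise distance greater than $c$;
\item[(ii)] every subset of $X$ with at least $(1-\eta)k$ points contains two points at distance at most $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u_1,u_2,u_3\in\ell_p^3$ be the unit vectors of Lemma \ref{lem:tau}, and fix $0<\theta<2-c$.

\smallskip\noindent
-- \textit{The arch.}
We choose an odd integer $M$ and unit vectors $s_l=(\beta_l,\gamma_l)\in\ell_p^2$, $1\leq l\leq M$, with the following properties:
\begin{itemize}
\item $s_1=(1,0)$, and $\beta_l,\gamma_l\geq0$ for $l\leq(M+1)/2$;
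\item $s_{M+1-l}=(-\beta_l,\gamma_l)$ for all $l$, and the nine middle vectors equal $(0,1)$;
\item $\|s_{l+1}-s_l\|_p\leq\theta$ for all $l<M$.
\end{itemize}
Such a sequence is obtained by moving in small steps along the unit circle from $(1,0)$ to $(0,1)$, repeating $(0,1)$, and reflecting. It depends only on $p$ and $\theta$.

Write $(y_l,x_l)=s_1+\cdots+s_l$ for $0\leq l\leq M$, and put $W=x_M$. Then $W\geq9$ and
\[
y_{M-l}=y_l,\qquad x_{M-l}=W-x_l,\qquad y_0=y_M=0,\qquad y_l\geq1\quad(0<l<M).
\]
Put $f_v=2^{-1/p}e_v$. To an edge $vw$ of $H$ of color $i$ we assign the path of points
\[
P_l^{vw}=\bigl(y_lu_i,\ (W-x_l)f_v+x_lf_w\bigr)\in\mathbb R^3\times\mathbb R^V,\qquad0\leq l\leq M .
\]
We have $P_l^{vw}=P_{M-l}^{wv}$, and the endpoint $P_0^{vw}=(0,Wf_v)$ depends only on $v$. Let $X$ consist of the points $(0,Wf_v)$, $v\in V$, and the interior points of all the paths. Let $G$ be the graph on $X$ formed by these paths.

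\smallskip\noindent
-- \textit{Two points on the same path.}
Since $\|u_i\|_p=\|f_w-f_v\|_p=1$, for $l<l'$ we have
\[
\|P_{l'}^{vw}-P_l^{vw}\|_p=\|s_{l+1}+\cdots+s_{l'}\|_p .
\]
Consecutive points are thus at distance $1$. Suppose that $l'\geq l+2$. If $\beta_{l+1},\ldots,\beta_{l'}$ include both a positive and a negative number, the sum includes the nine middle vectors, and its norm is at least $9$. Otherwise there is no cancellation in either coordinate, and the norm is at least $\|s_{l+1}+s_{l+2}\|_p\geq2-\theta$.

\smallskip\noindent
-- \textit{Interior points of paths of different colors.}
For $i\neq j$, the function $g(\lambda)=\|\lambda u_i-u_j\|_p$ is convex, and $g(0)=1<\tau_p=g(1)$. Hence $g(\lambda)\geq\tau_p$ for all $\lambda\geq1$. For $y\geq y'\geq1$ it follows that
\[
\|yu_i-y'u_j\|_p=y'g(y/y')\geq\tau_p .
\]
The first components of the two points are of this form, so their distance is at least $\tau_p$.

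\smallskip\noindent
-- \textit{The remaining pairs.}
As in the proof of Theorem \ref{thm:euclid}, the second components of any remaining pair have disjoint supports. Each second component has a coordinate of size at least $2^{-1/p}W/2\geq9/4$. The distance therefore exceeds $2$.

\smallskip
We have shown that adjacent vertices of $G$ are at distance $1$, and that all other pairs are at distance at least $\min(\tau_p,2-\theta)>c$. Each point has at most five nonzero coordinates, taken from a fixed finite set of real numbers. After shrinking slightly and replacing these numbers by nearby rationals, adjacent vertices are at distance at most $1$ and all other pairs are still more than $c$ apart.

Finally, $G$ is obtained by inserting $3M-1$ vertices, an even number, into each of the $E$ edges of $H_0$. So $\alpha(G)=\alpha(H_0)+(3M-1)E/2$. We take $k=k_0+(3M-1)E/2$, which is at most $3Mh$, and $\eta=\delta/(3M)$. The two cases then follow as in Theorem \ref{thm:euclid}.
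\end{proof}

\subsection{Consequences of the results}\label{sec:cons}

\subsubsection{The approximation threshold}

Consider inputs in $\ell_p^d$, with $p$ fixed and $d$ unrestricted, and let $c\geq1$.

We say that $c$ is \emph{attainable for almost every $k$} if for each $\eta>0$ there is a polynomial-time algorithm with the following property. Given $X$ and $k$, it returns exactly $k$ points of $X$. For every $X$ and every $K\leq|X|$, their separation is at least $D_k/c$ for all but at most $\eta K$ of the values $k\in[2,K]$.

We say that $c$ is \emph{attainable with almost $k$ points} if for each $\eta>0$ there is a polynomial-time algorithm which, for every $X$ and $k$, returns at least $(1-\eta)k$ points of $X$ with separation at least $D_k/c$.

When $p$ is an integer, distances between rational points can be compared exactly in polynomial time. For other $p$, the positive statements below count a comparison of distances as one step.

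\begin{corollary}\label{cor:threshold}
Let $1\leq p<\infty$. Every $c>\tau_p$ is attainable for almost every $k$, and $\tau_p$ itself is attainable with almost $k$ points. Unless $\mathrm P=\mathrm{NP}$, no $c<\tau_p$ is attainable in either sense. In particular, the Euclidean threshold is $\sqrt3$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:tau}, Theorem \ref{thm:alg} applies with $\tau=\tau_p$. For the first statement, use part (a) with $1+\varepsilon=c/\tau_p$ and $t\geq4m/\eta$. For the second, take $t\geq1/\eta$ and return the computed set $S(r)$ with the largest $r$ among those having at least $(1-\eta)k$ points. Part (b) gives the required separation.

Now let $c<\tau_p$, and take $\eta$ and an instance $(X,k)$ from Theorem \ref{thm:lp}. We may assume that $\eta\leq1/2$ and $k\geq4$. In case (i) we have $D_k>c$. An algorithm of the second kind then returns at least $(1-\eta)k$ points with separation greater than $1$.

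An algorithm of the first kind can be run for every integer $j\in[(1-\eta)k,k]$. There are more than $\eta k$ such integers, so at least one of them is not exceptional. In case (i), that run returns $j$ points with separation at least $D_j/c\geq D_k/c>1$.

Either way, in case (i) we obtain an independent set of $G$ with at least $(1-\eta)k$ vertices, which can be verified in polynomial time. In case (ii) there is no such set. So we can distinguish the two cases.
\end{proof}

\subsubsection{A prescribed value of $k$}

For an individual $k$, Theorem \ref{thm:alg} compares $Y_k$ with the optimum for slightly more points. Let $k'=\lceil\frac{t+2}{t+1}k\rceil$, and suppose that $k'\leq n$. Applying part (b) to $k'$ and using \eqref{eq:output}, we get
\[
\sep(Y_k)\geq D_{k'}/\tau .
\]
Such a value of $k$ can therefore be exceptional only if the optimum drops by more than the factor $1+\varepsilon$ between $k$ and $k'$. This remark does not imply part (a), since $D_k$ may decrease geometrically at every step. It is inequality \eqref{eq:loss2} that handles inputs with many scales.

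The loss in Lemma \ref{lem:loss} cannot be removed by taking a larger constant $t$. Let $X=\{0,1,\ldots,2k-2\}\subset\mathbb R$ with $k>t+1$, so that $D_k=2$. For every $r\in(1,2]$, the only $r$-separated set of size $k$ consists of the even integers. The $k-1$ odd integers thus form a locally optimal set, and improving it requires an exchange that runs through the whole input.

\section{Conclusions}

Once an arbitrarily small allowance is made on $k$, the approximability of max--min dispersion in $\ell_p$ of unrestricted dimension is governed by how far apart three points of a ball can be. For Euclidean inputs, the greedy factor $2$ can be replaced by any factor above $\sqrt3$ for almost every $k$, and by no factor below $\sqrt3$ unless $\mathrm P=\mathrm{NP}$. For $\ell_1$ inputs the factor $2$ remains optimal even with the allowance.

The lower bounds apply in particular to algorithms that must return exactly $k$ points for every $k$. The upper bound does not, and the Euclidean threshold for that version lies between $\sqrt3$ and $2$. Our results do constrain how it could exceed $\sqrt3$: no reduction establishing this can have a constant relative gap in the number of points, as those of Section \ref{sec:hard} do, unless $\mathrm P=\mathrm{NP}$.

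\end{document}
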